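\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spn}{span}
\newcommand{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
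\newcommand{\om}{\omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Functions of exponential type: a short proof]
{A short proof of the decomposition theorem for holomorphic
functions of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=B\rtimes L$ be a connected linear complex Lie group with
exponential radical $E$. A theorem of Aristov identifies the algebra
$\cO_{exp}(G)$ of holomorphic functions of exponential type with
$\cR(E)\Ptens\cO_{exp}(B/E)\Ptens\cR(L)$. We derive this theorem from
the elementary fact that a root vector is nilpotent in any Banach
algebra. The argument needs no results on distortion of subgroups,
no asymptotics of length functions, and no duality of nuclear spaces.
It also shows that the tensor product need not be completed.
\end{abstract}

\maketitle

\section{Introduction}

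By a \emph{weight} on a complex Lie group $G$ we mean a locally
bounded function $\om\colon G\to[1,+\infty)$ such that
$\om(gh)\le\om(g)\om(h)$ for all $g,h$. The holomorphic functions that
are bounded in modulus by some weight are called \emph{functions of
exponential type}. They form a locally convex algebra $\cO_{exp}(G)$,
which was introduced by Akbarov \cite{Ak08}. (Allowing weights to
take values below $1$ changes nothing, since $\om$ can be replaced by
$\max\{\om,1\}$.) For $G=\CC^m$ this is the classical notion, while
for $G=\GL_m(\CC)$ one gets only the algebra $\cR(G)$ of regular
functions.

Suppose that $G$ is connected and \emph{linear}, i.e., has a faithful
finite-dimensional holomorphic representation. Then $G=B\rtimes L$
with $B$ simply connected solvable and $L$ linearly complex reductive
\cite[Th.~16.3.7]{HiNe}. The main result of Aristov's paper
\cite[Th.~5.10]{Ar19} is an isomorphism
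\begin{equation}\label{dec}
\cR(E)\Ptens\cO_{exp}(B/E)\Ptens\cR(L)\cong\cO_{exp}(G),
\end{equation}
where $E$ is the exponential radical of $G$ and $\Ptens$ is the
complete projective tensor product. The purpose of this note is to
give a short proof of it, with the same map and the same topologies;
see Theorem~\ref{main}.

The proof in \cite{Ar19} has three stages. First, a word length
function on $G$ is split asymptotically into three summands. This
rests on the theorem of Guivarc'h, Osin and Cornulier that $E$ is
strictly exponentially distorted \cite{Gu80,Os02,Co08} and on metric
estimates for nilpotent groups. Next, the splitting is converted into
a tensor product by means of analytic functionals and the duality of
nuclear Fr\'echet spaces. Finally, the factor $\cR(L)$ is identified
using distributions on a compact group and the Peter--Weyl theorem.
I know of no other proof of~\eqref{dec}. The generalization of the
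first stage in \cite{Ar23b} builds on the same technique, and the
shorter argument in \cite{Ar24} is concerned only with a corollary,
the density of polynomials.

We avoid all three stages. To see how, take the simply connected
group whose Lie algebra has a basis $x,y$ with $[x,y]=y$. The
holomorphic functions dominated by a fixed weight form a Banach space,
and by Cauchy's inequalities $x$ and $y$ act on it as \emph{bounded}
operators $X$ and $Y$. Since $[X,Y^n]=nY^n$, we get $Y^n=0$ for
$n>2\|X\|$. So all functions in this space are polynomials of bounded
degree along $\exp\CC y$, which is the exponential radical. In
general, the Lie algebra of $E$ is spanned by generalized eigenvectors
of this kind (Section~\ref{ER}). It follows that each holomorphic
homomorphism from $G$ to a Banach algebra is regular on $E$, and a
parallel argument applies to~$L$ (Section~\ref{BA}). Applying this to
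a faithful representation and to the translation representations, we
obtain the two inclusions in~\eqref{dec} (Section~\ref{DT}).

Several ingredients have been used before. The combination of
nilpotent root vectors with the Poincar\'e--Birkhoff--Witt theorem is
the usual way to prove Taylor's theorem that a semisimple Lie
subalgebra of a Banach algebra generates a finite-dimensional algebra
\cite{Ta72,BS01}; for the relation $[x,y]=y$ see
\cite[\S\,5]{Pi08}. Functions of exponential type are interpreted as
coefficients of Banach space representations in
\cite[Pr.~5.1]{Ar19}. The link between nilpotency and polynomial
growth in Banach algebras is studied in \cite{Ar23a}, and in
\cite[\S\,1]{Ar23b} a faithful representation is used to bound
coordinates on the nilpotent radical. The use of a Cartan subalgebra
as a substitute for a splitting of $B\to B/E$ is taken from Cornulier
\cite{Co08}; Theorem~\ref{hom}(C) is our counterpart of
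\cite[Lem.~5.2]{Co08} and \cite[Lem.~4.9]{Ar19}. None of these results
is assumed below.

\section{Root vectors and the exponential radical}\label{ER}

From now on, $G=B\rtimes L$ is a connected linear complex Lie group,
where $B$ is simply connected solvable and $L$ is \emph{linearly
complex reductive}, i.e., is the universal complexification of a
compact group $K$. Lie algebras are denoted by the corresponding
Gothic letters. Besides the theorems of Engel, Lie and
Poincar\'e--Birkhoff--Witt, we use the following textbook facts.

\begin{itemize}
\item[(F1)] Since $\fb$ is a solvable ideal, $[\fg,\fb]$ is nilpotent
\cite[Cor.~5.4.15]{HiNe}. Every integral subgroup of $B$ is closed
and simply connected \cite[Pr.~11.2.15]{HiNe}.

\item[(F2)] The exponential map identifies a simply connected
nilpotent complex Lie group with its Lie algebra endowed with the
Baker--Campbell--Hausdorff product $*$, which is polynomial
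\cite[\S\,11.2]{HiNe}. So such a group is affine algebraic, and its
regular functions are the polynomials on the Lie algebra.

\item[(F3)] The Lie algebra $\fl=\fk+i\fk$ is reductive, the group $L$
is affine algebraic, and $\cR(L)$ consists of the coefficients of
finite-dimensional holomorphic representations of $L$
\cite[\S\,III.8]{BtD}.
\end{itemize}

The \emph{exponential radical} of $G$ is the smallest closed normal
subgroup such that the quotient is locally isomorphic to the direct
product of a Lie group of polynomial growth and a semisimple Lie group
\cite[\S\,6]{Co08}. Here a connected Lie group with Lie algebra $\fp$
has polynomial growth iff all eigenvalues of all operators $\ad x$,
$x\in\fp$, are purely imaginary \cite{Gu73,Je73}.

Consider the sets
\begin{align*}
\Sigma&:=\{y\in\fb:\ (\ad x-1)^ky=0
  \text{ for some $x\in\fg$ and $k\in\N$}\},\\
\Lambda&:=\{x\in\fl:\ \exp x=1\}.
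\end{align*}
Since $x$ can be rescaled, $\Sigma$ contains every generalized
eigenvector of $\ad x$ in $\fb$ with non-zero eigenvalue, for every
$x\in\fg$. Note also that \emph{$\Lambda$ spans $\fl$}. Indeed, each
element of $\fk$ lies in the Lie algebra of a torus in $K$, and the Lie
algebra of a torus is spanned by the kernel of its exponential map.

\begin{pr}\label{rad}
Put $\fe:=\spn\Sigma$ and $E:=\exp\fe$.

\emph{(A)} $E$ is a closed normal subgroup of $G$ contained in $B$.
The groups $E$ and $N:=B/E$ are simply connected and nilpotent, and
$G/E=N\times L$.

\emph{(B)} $E$ is the exponential radical of $G$.
\end{pr}

\begin{proof}
(A) The set $\Sigma$ is $\Ad G$-invariant, so $\fe$ is an ideal in
$\fg$. Expanding $(\ad x-1)^ky=0$, we see that
$\fe\subset[\fg,\fb]$. By (F1) and (F2), $E$ is a closed simply
connected nilpotent subgroup of $B$, normal in $G$. Since $E$ is
connected, $N$ is simply connected.

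By the definition of $\fe$, for each $x\in\fg$ the operator $T_x$
induced by $\ad x$ on $\fb/\fe$ is nilpotent. So $N$ is nilpotent by
Engel's theorem. If $x\in\Lambda$, then $T_x$ is nilpotent and
$e^{T_x}=1$, whence $T_x=0$. Thus $[\fl,\fb]\subset\fe$, and the
connected group $L$ acts trivially on $N$.

(B) Since $\fl$ is reductive, $N\times L$ is locally isomorphic to
the product of a nilpotent and a semisimple group. Conversely, let $J$
be a closed normal subgroup such that $\fg/\fj=\fp\oplus\fs$ as real
Lie algebras, where $\fs$ is semisimple and $\fp$ corresponds to a
group of polynomial growth. The image of $\fb$ in $\fg/\fj$ is a
solvable ideal, so it lies in $\fp$. On $\fp$, every $\ad x$
($x\in\fg$) has purely imaginary eigenvalues, so $\ad x-1$ is
injective there. Hence $\Sigma\subset\fj$. As $\Sigma$ is stable under
complex scalars, we get $\fe\subset\fj$ and $E\subset J$.
\end{proof}

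We now introduce the coordinates of \cite[Th.~4.1]{Ar19}. Fix any
Cartan subalgebra $\fh$ of $\fb$ and any linear complement $\fv$ to
$\fh\cap\fe$ in $\fh$. The algebra $\fh$ is nilpotent, and $\fb$ is
the sum of $\fh$ and the root spaces of the non-zero roots. These root
spaces lie in $\Sigma$; therefore $\fb=\fe+\fh=\fe\oplus\fv$. By (F2),
the map $\xi\mapsto\exp(\xi)E$ is a biholomorphism of $\fv$ onto $N$.
So the formula
$$
s(\exp(\xi)E):=\exp\xi\qquad(\xi\in\fv)
$$
defines a holomorphic section $s\colon N\to B$ of the quotient map,
and $s(n^{-1})=s(n)^{-1}$. Denote by $(g_N,g_L)$ the image of $g\in G$
in $G/E=N\times L$ and put
\begin{equation}\label{gE}
g_E:=g\,g_L^{-1}\,s(g_N^{-1})\in E.
\end{equation}
Then the map
\begin{equation}\label{tau}
\tau\colon E\times N\times L\to G\colon(u,n,l)\mapsto u\,s(n)\,l
\end{equation}
is biholomorphic, with inverse $g\mapsto(g_E,g_N,g_L)$. When $E$ is
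identified with $\fe$ and $N$ with $\fv$, it takes the form
$(\eta,\xi,l)\mapsto\exp(\eta)\exp(\xi)\,l$ used in \cite{Ar19}.

\section{Holomorphic homomorphisms to Banach algebras}\label{BA}

Let $A$ be a unital Banach algebra, $\GL(A)$ its group of invertible
elements, and $H$ a connected complex Lie group. We say that a
holomorphic map $F\colon H\to A$ is of \emph{exponential type} if
$\|F\|$ is majorized by a weight. When $H$ is affine algebraic, we call
$F$ \emph{regular} if $F(h)=\sum_i p_i(h)a_i$ for finitely many
$p_i\in\cR(H)$ and $a_i\in A$. There are three simple rules.

\begin{itemize}
\item[(E1)] Exponential type is preserved under sums and products, and
under composition with bounded linear functionals, with holomorphic
homomorphisms $H_1\to H$, and with the inversion of $H$. Indeed, if
$\om_1$ and $\om_2$ are weights, then so is $C\om_1\om_2$ for $C\ge1$,
and so is the composition of $\om_1$ with a homomorphism or the
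inversion.

\item[(E2)] A holomorphic homomorphism $\pi\colon H\to\GL(A)$ is of
exponential type, since $\max\{\|\pi(\cdot)\|,1\}$ is a weight. Hence
so is every regular map, because a regular function on an affine
algebraic group is a coefficient of a finite-dimensional holomorphic
representation.

\item[(E3)] Let $q\colon H_1\to H$ be a surjective holomorphic
homomorphism of connected groups and let $F\colon H\to A$ be
holomorphic. If $F\circ q$ is of exponential type, then so is $F$.
Indeed, if $\|F\circ q\|\le\om$, then $\|F\|$ is majorized by
$h\mapsto\inf\om(q^{-1}(h))$. This function is submultiplicative, and
it is locally bounded because $q$ is open.
\end{itemize}

For a holomorphic homomorphism $\pi\colon G\to\GL(A)$, we denote by
$\pi_*\colon\fg\to A$ its differential at $1$. It is a homomorphism of
complex Lie algebras, and $\pi(\exp x)=e^{\pi_*(x)}$. The following
theorem is the core of the argument.

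\begin{thm}\label{hom}
Let $\pi\colon G\to\GL(A)$ be a holomorphic homomorphism.

\emph{(A)} There is $d\in\N$ such that $\pi_*(\eta)^d=0$ for all
$\eta\in\fe$.

\emph{(B)} The restrictions of $\pi$ to $E$ and to $L$ are regular.

\emph{(C)} The map $\pi\circ s\colon N\to A$ is of exponential type.
\end{thm}

We first record two well-known properties of Banach algebras.

\begin{lm}\label{alg}
Let $a,b\in A$.

\emph{(A)} If $(\ad a-1)^kb=0$ for some $k$, then $b$ is nilpotent.

\emph{(B)} If $e^a=1$, then $p(a)=0$ for some non-zero polynomial $p$.
\end{lm}

\begin{proof}
(A) The operator $D:=\ad a$ is a bounded derivation of $A$. The Leibniz
formula
$$
(D-n-1)^m(cb)=\sum_{j=0}^m\binom mj\,
\bigl((D-n)^jc\bigr)\bigl((D-1)^{m-j}b\bigr)\qquad(c\in A)
$$
shows by induction on $n$ that $b^n$ is annihilated by a power of
$D-n$. For $n>\|D\|$ the operator $D-n$ is invertible, so $b^n=0$.

(B) Write $e^z-1=p(z)u(z)$, where $p$ is a polynomial and $u$ is an
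entire function without zeros in the disc $|z|\le\|a\|$. Then $u(a)$
is invertible and $p(a)u(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Let $A_\fe$ and $A_\fl$ be the unital subalgebras of $A$ generated by
$\pi_*(\fe)$ and $\pi_*(\fl)$, respectively. Choose a basis
$y_1,\dots,y_m$ of $\fe$ in $\Sigma$. By the
Poincar\'e--Birkhoff--Witt theorem, $A_\fe$ is spanned by the products
$\pi_*(y_1)^{k_1}\cdots\pi_*(y_m)^{k_m}$. By Lemma~\ref{alg}, the
powers of each $\pi_*(y_i)$ span a finite-dimensional space. Hence
$A_\fe$ is finite-dimensional. Taking a basis of $\fl$ in $\Lambda$,
we see in the same way that $A_\fl$ is finite-dimensional.

(A) Let $\fe$ act on $A_\fe$ by left multiplication. By Lie's theorem,
this action is triangular in some basis. The diagonal entries are
linear functionals on $\fe$. They vanish on $\Sigma$ by
Lemma~\ref{alg}(A), so they are zero. Thus (A) holds with
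$d=\dim A_\fe$.

(B) By (A), $\pi(\exp\eta)=\sum_{k<d}\pi_*(\eta)^k/k!$ is a polynomial
in $\eta\in\fe$. Further, $L$ is generated by $\exp\fl$, so
$\pi(L)\subset A_\fl$. The coordinates of $\pi(l)=\pi(l)\cdot1$ in a
basis of $A_\fl$ are coefficients of the representation of $L$ on
$A_\fl$ by left multiplication. They are regular by (F3).

(C) Consider the affine algebraic group $H:=(\fh,*)$. The map
$\exp\colon H\to B$ is a holomorphic homomorphism. Since
$\fb=\fe+\fh$, the homomorphism
$q\colon H\to N\colon\zeta\mapsto\exp(\zeta)E$ is surjective. Let
$P\colon\fh\to\fv$ be the projection along $\fh\cap\fe$. Then
$q(\zeta)=q(P\zeta)$, so $s(q(\zeta))=\exp P\zeta$. The map
$\eta(\zeta):=(P\zeta)*(-\zeta)$ is polynomial. It takes values in
$\fh\cap\fe$, because $P\zeta\equiv\zeta$ modulo this ideal of $\fh$.
We have
$$
\pi(s(q(\zeta)))=\pi(\exp\eta(\zeta))\;\pi(\exp\zeta)
\qquad(\zeta\in H).
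$$
The first factor is regular on $H$ by (B), and the second is a
homomorphism. By (E1) and (E2), $\pi\circ s\circ q$ is of exponential
type. By (E3), so is $\pi\circ s$.
\end{proof}

\section{The algebra of functions of exponential type}\label{DT}

For a weight $\om$ on a connected complex Lie group $H$, let
$\cO_\om(H)$ be the Banach space of holomorphic functions $f$ with
$$
|f|_\om:=\sup_{h\in H}|f(h)|/\om(h)<\infty.
$$
The topology of $\cO_{exp}(H)$ is that of the locally convex inductive
limit of the spaces $\cO_\om(H)$. Algebras of regular functions carry
the strongest locally convex topology. A \emph{$\Ptens$-algebra} is a
locally convex algebra that is Hausdorff and complete and has jointly
continuous multiplication.

The next two lemmas are essentially known (cf.\ \cite{Ak08} and
\cite[Pr.~5.1, Lem.~5.2]{Ar19}); we prove them directly.

\begin{lm}\label{top}
$\cO_{exp}(H)$ is a $\Ptens$-algebra.
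\end{lm}

\begin{proof}
Take a compact neighbourhood $U$ of $1$ and consider the weight
$\om_0(h):=\min\{2^k: k\ge1,\ h\in U^k\}$. If $\om$ is a weight and
$\om\le2^n$ on $U$, then $\om\le\om_0^n$ on $H$. So $\cO_{exp}(H)$ is
the inductive limit of the sequence $X_n:=\cO_{\om_0^n}(H)$, $n\ge1$.
Since $\om_0>2^k$ outside the compact set $U^k$, Montel's theorem shows
that the inclusions $X_n\to X_{n+1}$ are compact. The inductive limit
of a sequence of Banach spaces with compact inclusions is Hausdorff and
complete (see, e.g., \cite{Ko67}).

Let $D_n$ be the unit ball of $X_n$; then $D_nD_m\subset D_{n+m}$.
Given an absolutely convex neighbourhood $W$ of $0$, choose
$1\ge c_1\ge c_2\ge\dots>0$ with $c_nD_n\subset W$. The absolutely
convex hull $V$ of $\bigcup_nc_{2n}D_n$ is a neighbourhood of $0$, and
$VV\subset W$ because $c_{2n}c_{2m}\le c_{n+m}$.
\end{proof}

\begin{lm}\label{transl}
Let $\om$ be a weight on $G$ and let $A$ be the Banach algebra of
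bounded operators on $\cO_\om(G)$. Then $(\pi(g)f)(h):=f(hg)$ defines
a holomorphic homomorphism $\pi\colon G\to\GL(A)$.
\end{lm}

\begin{proof}
Clearly, $\|\pi(g)\|\le\om(g)$ and $\pi$ is a homomorphism. Let
$z\mapsto g(z)$ be a holomorphic chart centred at a given point of $G$
and defined near the closed unit polydisc. Let $C$ be a bound for
$\om(g(z))$ on this polydisc. For $f\in\cO_\om(G)$, write the Taylor
expansion $f(hg(z))=\sum_\alpha(T_\alpha f)(h)\,z^\alpha$. The
functions $T_\alpha f$ are holomorphic, and Cauchy's inequalities give
$|(T_\alpha f)(h)|\le C\,|f|_\om\,\om(h)$. So $\|T_\alpha\|\le C$, and
the series $\pi(g(z))=\sum_\alpha z^\alpha T_\alpha$ converges in $A$
on the open polydisc.
\end{proof}

We can now prove the decomposition theorem.

\begin{thm}[{\cite[Th.~5.10]{Ar19}}]\label{main}
Let $G=B\rtimes L$ be a connected linear complex Lie group, with $B$
simply connected solvable and $L$ linearly complex reductive. Let $E$
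be its exponential radical and $\tau$ the map~\eqref{tau}. Then
composition with $\tau^{-1}$ gives an isomorphism of $\Ptens$-algebras
$$
\cR(E)\Ptens\cO_{exp}(B/E)\Ptens\cR(L)\to\cO_{exp}(G).
$$
Moreover, the algebraic tensor product of the three factors is already
complete in the projective topology.
\end{thm}

\begin{proof}
Endow $T:=\cR(E)\otimes\cO_{exp}(N)\otimes\cR(L)$ with the projective
topology. Since $\tau$ is biholomorphic, the formula
$$
\Phi(p\otimes f\otimes r)(g):=p(g_E)\,f(g_N)\,r(g_L)
$$
defines an injective homomorphism $\Phi$ from $T$ to the algebra of
holomorphic functions on $G$.

\emph{First, we show that $\Phi$ maps $T$ continuously into
$\cO_{exp}(G)$.} The maps $g\mapsto g_N$ and $g\mapsto g_L$ are
holomorphic homomorphisms. If $\om$ is a weight on $N$, then
$\om'(g):=\om(g_N)$ is a weight on $G$, and $f\mapsto f(g_N)$ is a
bounded map $\cO_\om(N)\to\cO_{\om'}(G)$. So this substitution is
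continuous from $\cO_{exp}(N)$ to $\cO_{exp}(G)$. For $r\in\cR(L)$,
the function $r(g_L)$ is of exponential type by (E1) and (E2).

To treat $\cR(E)$, take a faithful finite-dimensional holomorphic
representation $\rho$ of $G$. By \eqref{gE},
$$
\rho(g_E)=\rho(g)\;\rho(g_L^{-1})\;(\rho\circ s)(g_N^{-1}).
$$
By (E1), (E2) and Theorem~\ref{hom}(C), this is of exponential type as
a function of $g$. Let $\log\colon E\to\fe$ be the inverse of $\exp$.
Theorem~\ref{hom}(A) yields
$$
\rho_*(\log g_E)=\sum_{k=1}^{d-1}\frac{(-1)^{k-1}}k\,(\rho(g_E)-1)^k,
$$
so this map is also of exponential type. Since $\rho_*$ is injective,
the same is true of the linear coordinates of $\log g_E$, and hence of
$p(g_E)$ for all $p\in\cR(E)$.

Every linear map from $\cR(E)$ or $\cR(L)$ to a locally convex space is
continuous. Thus each of the three factors is mapped continuously into
$\cO_{exp}(G)$. The multiplication in $\cO_{exp}(G)$ is jointly
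continuous by Lemma~\ref{top}, so $\Phi\colon T\to\cO_{exp}(G)$ is
continuous.

\emph{Secondly, we show that $\Phi$ is onto and $\Phi^{-1}$ is
continuous.} Fix a weight $\om$ on $G$ and take
$\pi\colon G\to\GL(A)$ from Lemma~\ref{transl}. By Theorem~\ref{hom},
$$
\pi(u)=\sum_ip_i(u)a_i,\qquad
\|\pi(s(n))\|\le\om_1(n),\qquad
\pi(l)=\sum_jr_j(l)b_j
$$
for all $(u,n,l)\in E\times N\times L$. Here the sums are finite,
$p_i\in\cR(E)$, $r_j\in\cR(L)$, $a_i,b_j\in A$, and $\om_1$ is a weight
on $N$. For $f\in\cO_\om(G)$ we have $f(g)=(\pi(g)f)(1)$, and therefore
$$
f(u\,s(n)\,l)=\sum_{i,j}p_i(u)\,f_{ij}(n)\,r_j(l),
\quad\text{where}\quad
f_{ij}(n):=\bigl(a_i\,\pi(s(n))\,b_jf\bigr)(1).
$$
The functions $f_{ij}$ are holomorphic on $N$, depend linearly on $f$,
and satisfy
$$
|f_{ij}|_{\om_1}\le\om(1)\,\|a_i\|\,\|b_j\|\,|f|_\om.
$$
Hence $f=\Phi\bigl(\sum_{i,j}p_i\otimes f_{ij}\otimes r_j\bigr)$, and
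$\Phi^{-1}$ is continuous on $\cO_\om(G)$. Since $\om$ is arbitrary,
$\Phi^{-1}$ is defined and continuous on the inductive limit
$\cO_{exp}(G)$.

Thus $\Phi\colon T\to\cO_{exp}(G)$ is a topological isomorphism of
algebras. By Lemma~\ref{top}, $T$ is complete, so it coincides with
$\cR(E)\Ptens\cO_{exp}(N)\Ptens\cR(L)$.
\end{proof}

\begin{rem}
In \cite{Ar19} the middle factor is made explicit by quoting
\cite[Th.~3.2]{Ar20}, and this applies equally here, since $N$ is
simply connected and nilpotent. Let
$\fn=\fn_1\supset\fn_2\supset\cdots$ be the lower central series.
Take a basis $(e_i)$ of $\fn$ that contains a basis of every $\fn_k$,
put $w_i:=\max\{k:e_i\in\fn_k\}$, and write elements of $N$ as
$\exp\sum_it_ie_i$. The quoted result says that $\cO_{exp}(N)$ is the
inductive limit, as $r\to+\infty$, of the Banach spaces of entire
functions with finite norm
$\sup_t|f(t)|\exp(-r\max_i|t_i|^{1/w_i})$. Our proof of the
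isomorphism does not use this description.
\end{rem}

The last example illustrates the role of Theorem~\ref{hom}(C), which
would follow at once from (E2) if $s$ were a homomorphism.

\begin{exm}
Let $\fg$ have a basis $t,x_1,x_2,y_1,y_2,z$ with non-zero brackets
$$
[x_1,x_2]=[y_1,y_2]=z,\qquad[t,y_1]=y_1,\qquad[t,y_2]=-y_2.
$$
This is the $5$-dimensional Heisenberg algebra extended by a
derivation. Let $G=B$ be the corresponding simply connected group. The
ideal $\fe$ contains $y_1,y_2\in\Sigma$ and lies in $[\fg,\fg]$, so
$\fe=\spn\{y_1,y_2,z\}$ and $N\cong\CC^3$. We can take
$\fh=\spn\{t,x_1,x_2,z\}$ and $\fv=\spn\{t,x_1,x_2\}$. Then
$$
\exp(\alpha x_1+\beta x_2)
=\exp(-\tfrac12\alpha\beta z)\exp(\alpha x_1)\exp(\beta x_2)
\qquad(\alpha,\beta\in\CC),
$$
so $s$ is not a homomorphism. However, $z\in\fe$, and under any
holomorphic homomorphism to a Banach algebra the first factor on the
right becomes a polynomial in $\alpha\beta$. By Theorem~\ref{main}, a
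function $f$ on $G$ is of exponential type iff $f(\exp\eta\exp\xi)$ is
a polynomial in $\eta\in\fe$ whose coefficients are entire functions of
exponential type, in the classical sense, of $\xi\in\fv\cong\CC^3$.
\end{exm}

\end{document}
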